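\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Filtered approximation via the Poisson kernel]
{Filtered polynomial approximation on the sphere via the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, elementary proof of a theorem of Wang and Sloan
on the sphere $\Sd$. The theorem says that, for a filter whose derivative
of order $\lfloor\frac{d+1}{2}\rfloor$ has bounded variation, filtered
polynomial approximation and filtered hyperinterpolation have $L_p$ error
of order $L^{-s}$ on $W_p^s(\Sd)$, $1\le p\le\infty$, when $s>0$ and
$s>d/p$ respectively. We write each filtered kernel as a superposition of
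Poisson kernels of complex radius, and estimate these directly from their
closed form. The one inequality that results replaces the Ces\`aro
summability theorem, the Jackson inequality, the
Marcinkiewicz--Zygmund inequality and the Sobolev embedding theorem, and it
treats all $p$ and both schemes together.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the error of two linear methods of polynomial
approximation on the unit sphere $\Sd\subset\RR^{d+1}$. The first damps the
Fourier--Laplace series of a function by a filter $h$. The second, filtered
hyperinterpolation, does the same after computing the Fourier coefficients
by a positive cubature rule, and so needs only point values.

Both methods converge at the best possible rate on Sobolev spaces. For the
discrete method this is due to Mhaskar \cite{M} when $h\in C^\infty$, and
to Sloan and Womersley \cite{SW} when $p=\infty$ and $h\in C^{d+1}$. Wang
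and Sloan \cite{WS} obtained it for every $p$ and for filters of class
$W^{\lfloor\frac{d+1}2\rfloor}BV$. Here $h\in W^rBV$ means that
$h,\dots,h^{(r-1)}$ are absolutely continuous and that the one-sided
derivatives of order $r$ exist everywhere and have bounded variation.
Later work has treated manifolds \cite{MW} and inexact cubature
\cite{Wu}, using smoother filters.

The proof in \cite{WS} rests on three substantial results: the uniform
boundedness of the Ces\`aro means of order greater than $\frac{d-1}2$, the
Jackson inequality for fractional Sobolev spaces, and Dai's
Marcinkiewicz--Zygmund inequality \cite[Theorem 2.1]{Dai} for polynomials
of degree beyond the precision of the cubature rule. We use none of them,
and no asymptotic or localization estimates for Jacobi polynomials. Apart
from the basic facts on spherical harmonics recalled in Section
\ref{sec:pre}, we need only Fourier inversion on $\RR$ and Bernstein's
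inequality for trigonometric polynomials.

The reason is that the modulus of the Poisson kernel of complex radius $z$
is an explicit function of the two distances $|z-e^{\pm i\theta}|$. The
triangle inequality in the plane then bounds its integral over the sphere.
It also shows that this modulus is constant up to a bounded factor on small
caps, so that the bound passes to any measure, discrete or not.

Several of the ideas are borrowed. Recovering a multiplier from a semigroup
at complex times is a standard device in spectral multiplier theory; see
Duong \cite{Du}, Gal\'e and Pytlik \cite{GP}, and, for Poisson kernels,
Kriegler \cite{K1,K2}. The exponent $\frac{d-1}2$ of Lemma
\ref{lem:poisson} is the one familiar from $\RR^d$ (compare
\cite[Theorem 5.1]{K1}). Measuring a cubature rule by the mass it gives to
caps follows Reimer \cite{R} and Filbir and Mhaskar \cite{FM}. Lemma
\ref{lem:cap} is Reimer's regularity property, proved by testing with the
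reproducing kernel as in \cite[Theorem 4.1]{EG}. The dyadic decomposition
and the use of H\"older's inequality are taken from \cite{WS}. Our
contribution is the direct estimate of Lemma \ref{lem:poisson} for
arbitrary measures on the sphere, and the reduction of the whole theorem to
it.

\subsection{The approximation schemes}

As in \cite{WS} we take $d\ge2$; for $d=1$ see Remark \ref{rem:ext}. Let
$\sigma$ be the rotation-invariant probability measure on $\Sd$, and
$\|\cdot\|_p$ the norm of $L_p(\sigma)$. Let $\Pi_L^d$ be the space of
spherical polynomials of degree at most $L$. We write $H_\ell$ for the
orthogonal projection onto the spherical harmonics of degree $\ell$, and
$K_\ell(x\cdot y)$ for its kernel. A function $f\in L_p$ belongs to
$W_p^s(\Sd)$ if there is $f^{(s)}\in L_p$ with
\[
H_\ell f^{(s)}=\big(\ell(\ell+d-1)\big)^{s/2}H_\ell f,\qquad \ell\ge0,
\]
and then $\|f\|_{W_p^s}:=\|f\|_p+\|f^{(s)}\|_p$.

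A \emph{filter} is a continuous function $h:[0,\infty)\to\RR$ equal to $1$
on $[0,1]$ and to $0$ on $[2,\infty)$. We extend it by $1$ to the negative
axis. The filtered approximation is
\begin{equation}\label{VL}
V_Lf:=\sum_{\ell\ge0}h(\tfrac\ell L)H_\ell f,\qquad L>0 .
\end{equation}
For $L\in\mathbb N$, let $\nu_N=\sum_{i=1}^NW_i\delta_{y_i}$, with
$y_i\in\Sd$ and $W_i>0$, be a cubature rule such that
\begin{equation}\label{exact}
\int_{\Sd}q\,d\nu_N=\int_{\Sd}q\,d\sigma\qquad\text{for all }
q\in\Pi_{3L-1}^d .
\end{equation}
The filtered hyperinterpolant of a continuous function $f$ is
\begin{equation}\label{VLN}
V_{L,N}f(x):=\sum_{i=1}^NW_if(y_i)\sum_{\ell\ge0}h(\tfrac\ell L)
K_\ell(x\cdot y_i).
\end{equation}

We write $A\ll B$ if $A\le cB$ with $c$ depending only on $d$, $s$ and $h$,
and $A\asymp B$ if $A\ll B\ll A$. In particular, no constant depends on $L$
or on the cubature rule. The theorem to be proved is the following.

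\begin{thm}[Wang and Sloan \cite{WS}]\label{thm:main}
Suppose that the filter $h$ is of class $W^{\lfloor\frac{d+1}2\rfloor}BV$.
Let $L\in\mathbb N$, $1\le p\le\infty$, $s>0$ and $f\in W_p^s(\Sd)$. Then
\begin{equation}\label{main1}
\|f-V_Lf\|_p\ll L^{-s}\|f\|_{W_p^s}.
\end{equation}
If moreover $s>d/p$, then $f$ has a continuous representative, and for
every positive rule satisfying \eqref{exact},
\begin{equation}\label{main2}
\|f-V_{L,N}f\|_p\ll L^{-s}\|f\|_{W_p^s},
\end{equation}
where the constant may also depend on $p$.
\end{thm}

Section \ref{sec:pre} estimates the Poisson kernel and deduces an
inequality for multiplier operators. Section \ref{sec:proof} derives
Theorem \ref{thm:main} from that inequality.

\section{Preliminaries}\label{sec:pre}

Put $\lambda=\frac{d-1}2$. We use the following standard facts (see
\cite{DX}). An integrable function is determined by its projections
$H_\ell f$. The number $K_\ell(1)\asymp(\ell+1)^{d-1}$ is the dimension of
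the range of $H_\ell$, and $|K_\ell|\le K_\ell(1)$ on $[-1,1]$. Finally,
$K_\ell=\frac{\ell+\lambda}\lambda C_\ell^\lambda$, where
$\sum_\ell C_\ell^\lambda(t)z^\ell=(1-2zt+z^2)^{-\lambda}$. Applying
$1+\frac z\lambda\frac{d}{dz}$ to this series gives the Poisson kernel
\begin{equation}\label{poisson}
P_z(t):=\sum_{\ell\ge0}z^\ell K_\ell(t)
=\frac{1-z^2}{(1-2zt+z^2)^{(d+1)/2}},\qquad z\in\mathbb C,\ |z|<1 .
\end{equation}

Below, $\mu$ and $\nu$ are finite positive Borel measures on $\Sd$, and
$\|\cdot\|_{p,\mu}$ is the norm of $L_p(\mu)$. Let $B(x,\rho)$ be the
closed cap with centre $x$ and geodesic radius $\rho$. For $M\ge1$ we set
\[
[\mu]_M:=\sup_{x\in\Sd}\frac{\mu(B(x,1/M))}{\sigma(B(x,1/M))} .
\]
The denominator is independent of $x$ and is $\asymp M^{-d}$. Thus
$[\sigma]_M=1$, while $[\delta_y]_M\ll M^d$ for a unit point mass.

\begin{lem}\label{lem:poisson}
Let $M\ge1$, $\xi\in\RR$ and $z=e^{(i\xi-1)/M}$. Then for all $x\in\Sd$,
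\[
\int_{\Sd}|P_z(x\cdot y)|\,d\mu(y)\ll[\mu]_M\,(1+|\xi|)^{\lambda}.
\]
\end{lem}

\begin{proof}
For $0\le\theta\le\pi$ put
\[
a=|z-e^{i\theta}|,\qquad b=|z-e^{-i\theta}|,\qquad w=|1-z^2|,\qquad
\eps=1-|z| .
\]
By \eqref{poisson}, $|P_z(\cos\theta)|=w\,(ab)^{-(d+1)/2}$. We have
$a,b\ge\eps\ge\frac1{2M}$. Since $|1-e^\zeta|\le|\zeta|$ for
$\operatorname{Re}\zeta\le0$, we also have $w\le4(1+|\xi|)\eps$.

First let $\mu=\sigma$. Conjugating $z$ only interchanges $a$ and $b$, so
we may assume that $\alpha:=\arg z\in[0,\pi]$. Then $a\le b$ and
$\sin\theta\le b$. The identity
$1-z^2=e^{i\theta}(e^{-i\theta}-z)+z(e^{i\theta}-z)$ shows that
\[
w\le a+b\le2b,\qquad b\le w+a\ll(1+|\xi|)\,a .
\]
Therefore
\begin{equation}\label{pointwise}
|P_z(\cos\theta)|\sin^{d-1}\theta
\le\Big(\frac wb\Big)^{\frac12}\Big(\frac ba\Big)^{\frac{d-2}2}
\frac{w^{1/2}}{a^{3/2}}
\ll(1+|\xi|)^{\lambda}\,\frac{\eps^{1/2}}{a^{3/2}} .
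\end{equation}
As $|z|\ge1/e$, we have
$a^2=\eps^2+4|z|\sin^2\frac{\theta-\alpha}2\asymp(\eps+|\theta-\alpha|)^2$.
Hence $\int_0^\pi\eps^{1/2}a^{-3/2}\,d\theta\ll1$, and integrating
\eqref{pointwise} proves the lemma for $\sigma$.

Now let $\mu$ be arbitrary. Moving $y$ to a point $y'\in B(y,1/M)$ changes
the angle with $x$, and hence each of $a$ and $b$, by at most
$1/M\le2\eps$. So neither $a$ nor $b$ more than triples, and
\[
|P_z(x\cdot y)|\le3^{d+1}|P_z(x\cdot y')| .
\]
Average this over $y'\in B(y,1/M)$ with respect to $\sigma$, and integrate
in $y$ with respect to $\mu$. By Fubini's theorem,
\[
\int_{\Sd}|P_z(x\cdot y)|\,d\mu(y)
\le3^{d+1}[\mu]_M\int_{\Sd}|P_z(x\cdot y')|\,d\sigma(y').\qedhere
\]
\end{proof}

Let $m$ be a bounded continuous function on $\RR$ that vanishes on
$[2,\infty)$. We define
\[
\widetilde m(\xi):=\frac1{2\pi}\int_\RR e^um(u)\,e^{-i\xi u}\,du,\qquad
\|m\|_*:=\int_\RR|\widetilde m(\xi)|(1+|\xi|)^\lambda\,d\xi,
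\]
and
\[
\Phi_M^m(x,y):=\sum_{\ell\ge0}m(\tfrac\ell M)K_\ell(x\cdot y),\qquad
T_{M,\nu}^m\psi(x):=\int_{\Sd}\Phi_M^m(x,y)\psi(y)\,d\nu(y).
\]
In this notation $V_L=T_{L,\sigma}^h$ and $V_{L,N}=T_{L,\nu_N}^h$. The next
lemma is the only operator estimate that we need.

\begin{lem}\label{lem:op}
If $\|m\|_*<\infty$, $M\ge1$ and $1\le p\le\infty$, then
\[
\|T_{M,\nu}^m\psi\|_{p,\mu}\ll
\|m\|_*\,[\mu]_M^{1/p}\,[\nu]_M^{1-1/p}\,\|\psi\|_{p,\nu},
\qquad\psi\in L_p(\nu).
\]
\end{lem}

\begin{proof}
Let $z(\xi)=e^{(i\xi-1)/M}$. Fourier inversion for $e^um(u)$ at $u=\ell/M$
gives $m(\ell/M)=\int_\RR\widetilde m(\xi)z(\xi)^\ell\,d\xi$. Since
$\sum_\ell e^{-\ell/M}K_\ell(1)<\infty$, we may sum under the integral:
\[
\Phi_M^m(x,y)=\int_\RR\widetilde m(\xi)\,P_{z(\xi)}(x\cdot y)\,d\xi .
\]
By Lemma \ref{lem:poisson}, with $C\ll\|m\|_*$ and for all $x,y\in\Sd$,
\[
\int_{\Sd}|\Phi_M^m(x,\cdot)|\,d\nu\le C[\nu]_M,\qquad
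\int_{\Sd}|\Phi_M^m(\cdot,y)|\,d\mu\le C[\mu]_M .
\]
The first bound settles $p=\infty$. For $p<\infty$ it gives, by H\"older's
inequality,
\[
|T_{M,\nu}^m\psi(x)|^p\le(C[\nu]_M)^{p-1}
\int_{\Sd}|\Phi_M^m(x,y)|\,|\psi(y)|^p\,d\nu(y).
\]
Integrate in $x$ with respect to $\mu$ and use the second bound.
\end{proof}

We shall apply this to $h$ and to the functions
\[
m_M(u):=\frac{h(u)-h(2u)}{\big(u(u+\frac{d-1}M)\big)^{s/2}}
\quad\text{for }u\in[\tfrac12,2],\qquad m_M(u):=0\quad\text{otherwise}.
\]
Note that the numerator vanishes outside $(\frac12,2)$.

\begin{lem}\label{lem:filter}
If $h$ is as in Theorem \ref{thm:main}, then $\|h\|_*\ll1$, and
$\|m_M\|_*\ll1$ for all $M\ge1$.
\end{lem}

\begin{proof}
Let $r=\lfloor\frac{d+1}2\rfloor$. The distributional derivatives of $h$ of
orders $0,\dots,r$ are bounded functions, and that of order $r+1$ is a
finite measure. Each derivative of $e^u$ is bounded and integrable on
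$(-\infty,2]$. Each derivative of $e^u(u(u+\frac{d-1}M))^{-s/2}$ is bounded
on $[\frac12,2]$, uniformly in $M\ge1$. Let $m$ be $h$ or $m_M$. By the
Leibniz rule, $e^um(u)$ has $L_1(\RR)$ norm $\ll1$, and its derivative of
order $r+1$ is a measure of total variation $\ll1$. Hence
$|\widetilde m(\xi)|\ll(1+|\xi|)^{-r-1}$, which suffices because
$r>\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first estimate the mass that the cubature rule gives to small caps.

\begin{lem}\label{lem:cap}
A positive rule satisfying \eqref{exact} has $[\nu_N]_M\ll(M/L)^d$ for all
$M\ge L$.
\end{lem}

\begin{proof}
Let $R=\sum_{\ell\le L}K_\ell$ and $D=R(1)\asymp L^d$. Then $R(\cos\theta)$
is an even trigonometric polynomial of degree at most $L$, bounded in
modulus by $D$. Bernstein's inequality $\|T'\|_\infty\le L\|T\|_\infty$,
valid for every trigonometric polynomial $T$ of degree at most $L$, bounds
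its second derivative by $L^2D$. So $R(\cos\theta)\ge D/2$ for
$|\theta|\le1/L$. Since $2L\le3L-1$, exactness and orthogonality give
\[
\frac{D^2}4\,\nu_N(B(x,1/L))\le\int_{\Sd}R(x\cdot y)^2\,d\nu_N(y)
=\int_{\Sd}R(x\cdot y)^2\,d\sigma(y)=D .
\]
Thus $\nu_N(B(x,1/M))\le\nu_N(B(x,1/L))\le4/D\ll L^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ run through $L,2L,4L,\dots$, and put
\[
\tau_M:=V_Mf-V_{M/2}f=M^{-s}\,T_{M,\sigma}^{m_M}f^{(s)} ,
\]
where the equality follows from the definitions of $m_M$ and $f^{(s)}$.
Lemmas \ref{lem:op} and \ref{lem:filter} give, for every measure $\mu$,
\begin{equation}\label{block}
\|\tau_M\|_{p,\mu}\ll M^{-s}\,[\mu]_M^{1/p}\,\|f^{(s)}\|_p .
\end{equation}
Taking $\mu=\sigma$, we see that $F:=\sum_M\tau_M$ converges in $L_p$ and
that
\begin{equation}\label{Fsigma}
\|F\|_p\ll L^{-s}\|f^{(s)}\|_p .
\end{equation}
The sum telescopes, so $H_\ell F=(1-h(2\ell/L))H_\ell f$ for all $\ell$.
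Hence
\begin{equation}\label{split}
f=q+F,\qquad q:=V_{L/2}f\in\Pi_L^d .
\end{equation}

Suppose that $s>d/p$. Taking $\mu=\delta_y$ in \eqref{block} gives
$|\tau_M(y)|\ll M^{d/p-s}\|f^{(s)}\|_p$ for every $y$. So the series
converges uniformly, and $q+F$ is the continuous representative of $f$.
Taking $\mu=\nu_N$ and using Lemma \ref{lem:cap}, we get
\begin{equation}\label{Fnu}
\|F\|_{p,\nu_N}\ll\sum_MM^{-s}(M/L)^{d/p}\|f^{(s)}\|_p
\ll L^{-s}\|f^{(s)}\|_p ,
\end{equation}
with a constant depending also on $s-d/p$.

Finally let $T=T_{L,\nu}^h$, where $\nu=\sigma$ for \eqref{main1} and
$\nu=\nu_N$ for \eqref{main2}. In both cases $[\nu]_L\ll1$. In both cases
also $Tq=V_Lq=q$, because $q\,\Phi_L^h(x,\cdot)\in\Pi_{3L-1}^d$. By
\eqref{split} and Lemmas \ref{lem:op} and \ref{lem:filter},
\[
\|f-Tf\|_p=\|F-TF\|_p\ll\|F\|_p+\|F\|_{p,\nu}.
\]
Now \eqref{Fsigma} gives \eqref{main1}, and \eqref{Fsigma} together with
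\eqref{Fnu} gives \eqref{main2}.
\end{proof}

\begin{rem}\label{rem:ext}
The smoothness of $h$ was used only in Lemma \ref{lem:filter}. That lemma,
and with it the theorem, holds more generally for every filter lying
locally in the Sobolev space $W_2^\beta(\RR)$ for some $\beta>d/2$. Indeed,
the Cauchy--Schwarz inequality bounds $\|m\|_*$ by a multiple of the
$W_2^\beta(\RR)$ norm of $e^um(u)$, and multiplication by smooth compactly
supported functions is bounded on that space.

The proof also covers $d=1$. There \eqref{poisson} holds with $K_0=1$ and
$K_\ell(\cos\theta)=2\cos\ell\theta$ for $\ell\ge1$, and the factor
$(b/a)^{(d-2)/2}$ in \eqref{pointwise} is at most $1$. One therefore takes
$\lambda=\frac12$ in Lemma \ref{lem:poisson} and in the definition of
$\|\cdot\|_*$, and $r=1>\lambda$ still holds.
\end{rem}

\end{document}
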